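\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\primid}{\mathfrak{p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Nodes of wild quotient singularities]
{Self-intersection numbers of nodes for wild quotient surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

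\begin{abstract}
Ito and Schr\"oer proved that the dual graph of a wild quotient singularity in
dimension two has a node. We show that it has a node whose valency $n$ and
self-intersection $-b$ satisfy $b-2<(n-2)\sqrt{|P|}$, where $P$ is a
Sylow-$p$-subgroup. If there is only one node, then $b\leq 2n-4$ in equal
characteristic and $b\leq 2n-3$ in mixed characteristic, whatever the group.
All three bounds are sharp.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $A$ be a complete regular local ring of dimension two, with algebraically
closed residue field $k$ of characteristic $p>0$. Let $G$ be a finite group that
acts on $A$, trivially on $k$ and freely in codimension one. The ring $R=A^G$ is
a \emph{wild quotient singularity} if $p$ divides $|G|$. The exceptional divisor
on its minimal good resolution is a tree of projective lines \cite{Lo13}. A
\emph{node} is a component that meets at least three others.

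Answering questions of Lorenzini \cite{LoQ}, Ito and Schr\"oer \cite{IS15} showed
that there is always a node, and that there can be more than one. Since then
many resolutions have been computed: for products of curves by Lorenzini
\cite{Lo18} and Mitsui \cite{Mi}, for weakly ramified actions on arithmetic
surfaces by Obus and Wewers \cite{OW}, and for several families of
$\ZZ/p\ZZ$-actions by Lorenzini and Schr\"oer \cite{LS}; see also \cite{Lo25}.
Less is known about restrictions that hold for all groups. Lorenzini \cite{Lo13}
related the discriminant group and the fundamental cycle to the order of $G$.
Here we ask \emph{how negative the nodes can be}. The first main result is a
quantitative form of the theorem of Ito and Schr\"oer:

\begin{maintheorem}[see Theorems \ref{general} and \ref{two nodes}]
Let $R=A^G$ be a wild quotient singularity and $P\subset G$ a
Sylow-$p$-subgroup. Then there is a node whose valency $n$ and
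self-intersection $-b$ satisfy
$$
b-2<(n-2)\sqrt{|P|}.
$$
For every power $q>1$ of $p$ there is an example with $|P|=q^2$ and exactly two
nodes, both having $n=3$ and $b=q+1$.
\end{maintheorem}

So the bound is attained whenever $|P|$ is a square, and no bound in terms of the
valency alone exists. For star-shaped graphs the group drops out, and the answer
depends on whether $R$ contains a field:

\begin{maintheorem}[see Theorems \ref{star}, \ref{equal} and \ref{mixed}]
If a wild quotient singularity has exactly one node, then
$$
b\leq 2n-4\ \text{ in equal characteristic},\qquad
b\leq 2n-3\ \text{ in mixed characteristic}.
$$
Both bounds are attained for every $n\geq 3$ and every prime $p$ not dividing
$n-2$.
\end{maintheorem}

Lorenzini also asked whether equal and mixed characteristic lead to the same
resolution graphs. For intersection matrices and arbitrary finite groups, the
theorem gives a negative answer for every $p$ (Corollary \ref{differ}). The
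smallest of our examples is a quotient of $W(k)[[u,v]]/(2-uv(u+v))$. Its
exceptional divisor is a $(-3)$-curve with three chains of three $(-2)$-curves
attached.

We prove the inequalities for all wild coverings of singularities resolved by a
tree of projective lines, whether or not the covering is regular. The proof plays
two estimates for the different against each other. The upper estimate is a
Riemann--Hurwitz inequality, modeled on the formulas of Cohen, Temkin and
Trushin \cite{CTT} for Berkovich curves; Waeterschoot \cite{Wa} has applied such
formulas to arithmetic quotient singularities. The lower estimate comes from a
base change that induces a power of Frobenius on one node and removes the
inseparability of the residue field extension there. This is in the spirit of
Epp \cite{Ep}. The base change is constructed from a vanishing theorem, as in
Grauert's work on negative curves \cite{Gr}, and the two ranges of vanishing
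account for the two bounds in the second theorem. As in \cite{IS15}, Kato's
log regularity \cite{Ka} handles the local computations in all characteristics.

Two points remain open. We do not know the best bound for one node when $p$
divides $n-2$, nor whether the factor $n-2$ in the first theorem is optimal for
large valencies. Note also that \cite{IS15} allows separably closed residue
fields, whereas ours are algebraically closed.

Section \ref{generalities} fixes notation, and Section \ref{different} contains
the Riemann--Hurwitz inequality. In Section \ref{nodes} we state the lower
estimate and deduce the bounds. That estimate is proved in Section \ref{towers},
up to a local computation done in Section \ref{local}. Sections \ref{one},
\ref{two} and \ref{unequal} contain the examples.

%===========================================================
\section{Generalities on coverings and resolutions}
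\label{generalities}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $R$
is a complete normal local domain of dimension two with residue field $k$ and
field of fractions $K$. It has \emph{equal characteristic} if $p=0$ in $R$, and
\emph{mixed characteristic} otherwise. Let $Y\to\Spec(R)$ be a \emph{good
resolution}, which means that the reduced exceptional divisor $E=\sum E_i$ has
simple normal crossings. Such resolutions exist by \cite{Li}. Put
$$
b_i=-E_i^2,\qquad n_i=E_i\cdot(E-E_i),\qquad \chi_i=2g(E_i)-2+n_i.
$$
The \emph{nodes} are the components with $n_i\geq3$. We call $E$ a
\emph{minimal tree} if it is a tree of projective lines and $b_i\geq2$ whenever
$n_i\leq2$. A \emph{curvette} is a prime divisor on $Y$ that meets $E$
transversally in a single point. Since $R$ is henselian, there is one through
each smooth point of $E$.

\begin{lemma}
\label{negativity}
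Let $\Gamma\subset E$ be a union of components, and $\Theta$ a $\QQ$-divisor
supported on $E$ with $\Theta\cdot E_i\leq 0$ for all $E_i\subset\Gamma$. Suppose
$\Theta$ has nonnegative coefficients at the components that meet $\Gamma$
without lying in it. Then its coefficients on $\Gamma$ are nonnegative.
\end{lemma}

\begin{proof}
Write the part of $\Theta$ on $\Gamma$ as $\Theta^+-\Theta^-$, with effective
summands having no common component. Then
$(\Theta^+-\Theta^-)\cdot\Theta^-\leq0$, so $(\Theta^-)^2\geq 0$. The
intersection form is negative-definite, hence $\Theta^-=0$.
\end{proof}

A \emph{covering} is a finite Galois extension $L/K$ such that the normalization
of $R$ in $L$ is \'etale over the punctured spectrum. We write $G$ for its Galois
group and $P\subset G$ for a Sylow-$p$-subgroup. Let $e_i$ be the ramification
index over $E_i$, and $q_i$ the inseparable degree of the residue field
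extension. The inertia groups over $E_i$ have order $e_iq_i$. We call $E_i$
\emph{wild} if $p$ divides this number.

\begin{lemma}
\label{quotients}
Let $R=A^G$ be a wild quotient singularity and $Y$ its minimal good resolution.
Then $E$ is a minimal tree, and some component is wild for the covering
$L=\Frac(A)$.
\end{lemma}

\begin{proof}
The divisor $E$ is a tree of projective lines by \cite{Lo13}, Theorem 2.8; compare
\cite{IS15}, Section 1. A $(-1)$-curve of valency at most two could be
contracted, so the tree is minimal.

Let $X$ be the normalization of $Y$ in $L$. The $\maxid_A$-adic valuation is
$G$-invariant, and its residue field is $k(\PP^1)$. Its center on $X$ is thus a
$G$-stable closed point or a $G$-stable rational curve. In both cases an element
of order $p$ fixes a closed point of $X$. If no $E_i$ were wild, all stabilizers
of closed points would have order prime to $p$, by Abhyankar's Lemma
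(\cite{SGA1}, Expos\'e XIII, \S5).
\end{proof}

Let $\Lambda$ be a lattice of rank two and $\sigma$ a two-dimensional strictly
convex rational cone in its dual space. We call a two-dimensional noetherian local
ring $\O$ \emph{toric}, with respect to a homomorphism of monoids
$\Lambda\cap\sigma^\vee\to\O$, if the images of the nonzero elements generate the
maximal ideal. This is a case of log regularity. By \cite{Ka}, (4.1) and (10.4),
such a ring is normal, and each regular subdivision of $\sigma$ gives a
resolution. The exceptional divisor is a chain of projective lines that joins
the two boundary curves and has simple normal crossings with them. All these
curves correspond to the primitive vectors on the rays, and the order of a
monomial along a curve is given by the pairing with its vector.

%===========================================================
\section{The different}
\mylabel{different}

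Fix a covering $L/K$ and a good resolution $Y$. Let $d_i$ be the exponent of the
different over $E_i$, and define
$$
\Delta=\sum\Delta_iE_i,\qquad \Delta_i=\frac{d_i+1-e_i}{e_i}.
$$

\begin{lemma}
\label{basic}
The following hold.
\begin{enumerate}
\item We have $\Delta_i\geq0$, with $\Delta_i>0$ if and only if $E_i$ is wild.
\item The number $\Delta_i$ is an integral multiple of $q_i/|P|$. It is an
integer if $p\nmid e_i$.
\item Let $K'/K$ be a finite extension, and $v'$ a valuation of $K'$ over $E_i$
with ramification index $e'$. Then the corresponding number for $LK'/K'$ at $v'$
is at most $e'\Delta_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is \cite{ZS}, Chapter V, Theorem 28. The number $\delta=d+1-e$
satisfies $\delta_{L/K}=\delta_{L/F}+e_{L/F}\delta_{F/K}$ for intermediate fields
$F$. Let $H$ be a complement of the normal Sylow-$p$-subgroup in an inertia
group, and take $F=L^H$. Then $\delta_{L/F}=0$ and $e_{L/F}=|H|$. So
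$\Delta_i=\delta_{F/K}/e_{F/K}$, where $e_{F/K}$ is the $p$-part of $e_i$ and
divides $|P|/q_i$. This gives (ii).

For (iii) pass to completions, and normalize all valuations by
$v(K^\times)=\ZZ$. The formula
$\Tr(\maxid_L^j)=\maxid_K^{\lfloor (j+d_i)/e_i\rfloor}$ shows that $\Delta_i$ is
the minimum of $v(\Tr a)-v(a)$ for $a\in L^\times$. The algebra $L\otimes_KK'$ is
a product of copies of $LK'$. Hence $\Tr_{L/K}(a)$ is a sum of traces for
$LK'/K'$ of elements with value $v(a)$, and the minimum for $LK'/K'$ is at most
the minimum for $L/K$.
\end{proof}

\begin{proposition}
\label{hurwitz}
For each $i$ we have $-\Delta\cdot E_i\leq\chi_i(1-1/q_i)$.
\end{proposition}

\begin{proof}
Let $h:X\to Y$ be the normalization in $L$, which is finite and flat, and let
$F$ be the reduced preimage of $E$. The trace identifies $\omega_{X/Y}$ with
$\O_X(D)$, where $D$ is the divisor of the different. By definition,
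$D+F=h^*(E+\Delta)$. Duality, applied to
$0\to\O_X(-F)\to\O_X\to\O_F\to0$, gives
\begin{equation}
\label{adjunction}
\O_X(D+F)/\O_X(D)\simeq\omega_F\otimes h^*(\omega_E^{-1}(E)).
\end{equation}
Let $C$ be the normalization of a component of $F$ over $E_i$, let $f$ be the
degree of $C\to E_i$, and let $S\subset C$ be the reduced preimage of
$E_i\cap(E-E_i)$. Choose $m\geq1$ so that $m\Delta$ is integral. If $a$ is a
local section of $\O_X(D+F)$, then $a^m$ is a local section of the invertible
sheaf $h^*\O_Y(mE+m\Delta)$, and can be restricted to $C$. Thus the $m$-th power
of (\ref{adjunction}) at the generic point of $C$ yields a nonzero rational map
$$
\omega_C^{\otimes m}\dashrightarrow h^*(\omega_E^{\otimes m}(m\Delta))|_C
$$
that sends $\eta^{\otimes m}$ to a regular section for every local section $\eta$
of $\omega_F$.

By Rosenlicht's description (\cite{Co}, Section 5.2), the sheaf $\omega_F$
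contains all forms on the normalization that have at most simple poles, with
residue sum zero over each point of $F$. By going-down, a second component of $F$
passes through the image of each point of $S$. So $\omega_C(S)$ is generated at
every point by a local section of $\omega_F$, and our map is regular on
$\omega_C(S)^{\otimes m}$. Comparing degrees gives
$$
2g(C)-2+|S|\leq f(\chi_i+\Delta\cdot E_i).
$$
The purely inseparable part of $C\to E_i$ is bijective and preserves the genus.
The Hurwitz Formula for the separable part, which has degree $f/q_i$, shows that
the left side is at least $f\chi_i/q_i$.
\end{proof}

\begin{corollary}
\label{maximum}
Suppose $E$ is a minimal tree with $b_i\geq n_i$ for all $i$, and that
$M=\max\Delta_i$ is positive. Then there is a node $E_i$ with $\Delta_i=M$ and
$$
(b_i-n_i)M+\frac{n_i-1}{|P|}\leq(n_i-2)\Bigl(1-\frac1{q_i}\Bigr).
$$
\end{corollary}

\begin{proof}
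The components with coefficient $M$ span a forest. Choose one of them, $E_i$, that
has at most one neighbor in this forest. Summing over all neighbors $E_j$ of
$E_i$, we get
$$
-\Delta\cdot E_i=(b_i-n_i)M+\sum_j(M-\Delta_j).
$$
All terms are nonnegative, and at least $n_i-1$ terms of the sum are
$\geq1/|P|$ by Lemma \ref{basic}. Since $b_i>n_i$ for $n_i\leq 1$, the right side
is positive in every case. Proposition \ref{hurwitz} now gives $n_i\geq3$ and the
inequality.
\end{proof}

With Lemma \ref{quotients}, this already reproves the existence of a node.

%===========================================================
\section{Self-intersection numbers of nodes}
\label{nodes}

We can now state the bounds. By Lemma \ref{quotients}, their hypotheses on $E$ and
on the covering hold for wild quotient singularities.

\begin{theorem}
\label{general}
Suppose $E$ is a minimal tree and $L/K$ is a covering with a wild component. Then
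some node satisfies $b_i-2<(n_i-2)\sqrt{|P|}$.
\end{theorem}

\begin{theorem}
\label{star}
Suppose in addition that $E_0$ is the only node. Then $b_0\leq 2n_0-3$. In equal
characteristic we have $b_0\leq 2n_0-4$.
\end{theorem}

In other words, a star-shaped singularity outside this range has only tame
coverings. Both theorems rest on a lower estimate for the different. The
\emph{branches} at a component $E_0$ are the connected components of $E-E_0$.

\begin{proposition}
\label{key}
Suppose $E$ is a minimal tree with $b_i\geq n_i$ for all $i$. Let $E_0$ be a wild
node, with $b=b_0$ and $n=n_0$ and neighbors $E_1,\ldots,E_n$. Let $J$ be the set
of those $1\leq j\leq n$ for which the branch containing $E_j$ contains a wild
node. Assume one of the following:
\begin{enumerate}
\item $R$ has equal characteristic and $b\geq 2n-3$.
\item $R$ has mixed characteristic, $b\geq 2n-2$, and $p\mid e_0$.
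\end{enumerate}
Then $J$ is nonempty, and $\sum_{j\in J}\Delta_j\geq(b-n+|J|)/|P|$.
\end{proposition}

Its proof takes up Sections \ref{towers} and \ref{local}. We first derive the
theorems from it.

\begin{proof}[Proof of Theorem \ref{star}]
Suppose the bound fails. Then $b_i\geq n_i$ for all $i$. By Corollary
\ref{maximum}, the node is wild and $(b_0-n_0)\Delta_0<n_0-2$. The set $J$ is
empty, so by Proposition \ref{key} the characteristic is mixed and $p\nmid e_0$.
Then $\Delta_0\geq1$ by Lemma \ref{basic}, and $b_0<2n_0-2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $s=\sqrt{|P|}$, and suppose that all nodes satisfy
\begin{equation}
\label{contrary}
b_j-n_j\geq(n_j-2)(s-1).
\end{equation}
Then Corollary \ref{maximum} applies. Let $E_i$ and $M$ be as there. If $|P|=2$,
the inequality of the corollary gives $(n_i-1)/2\leq(n_i-2)/2$, which is absurd.
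If $|P|=3$, it gives $q_i=3$, hence $M\geq 1$ and $b_i-n_i<2(n_i-2)/3$. This
contradicts (\ref{contrary}), because $2/3<\sqrt3-1$.

Now let $s\geq2$. We claim that $M\geq 1/s$. Let $E_0$ be a wild node at maximal
distance from $E_i$. At most one of its branches contains a wild node, and
(\ref{contrary}) gives $b_0\geq2n_0-2$ and $b_0-n_0+1\geq s$. If $p\nmid e_0$,
then $M\geq\Delta_0\geq1$. Otherwise Proposition \ref{key} gives
$M\geq(b_0-n_0+1)/s^2\geq 1/s$. This proves the claim.

We also have $M\geq q_i/s^2$ by Lemma \ref{basic}. If $q_i\leq s$, the claim gives
$(1-1/q_i)/M\leq s-1$. If $q_i>s$, then
$$
(1-1/q_i)/M\leq s^2(q_i-1)/q_i^2\leq s-1,
$$
since $(t-1)/t^2$ decreases for $t\geq2$. In both cases Corollary \ref{maximum}
yields $b_i-n_i<(n_i-2)(s-1)$, contradicting (\ref{contrary}).
\end{proof}

%===========================================================
\section{Frobenius towers}
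\label{towers}

In this section and the next we keep the assumptions of Proposition \ref{key}.
They imply $E\cdot E_i\leq0$ for all $i$, and $-E\cdot E_0=b-n$. Note that
$\maxid_R=H^0(Y,\O_Y(-E))$.

\begin{lemma}
\label{vanishing}
Let $\shL$ be an invertible sheaf on $Y$, of degree $\geq-1$ on $E_0$ and $\geq0$
on the other components. Then $H^1(Y,\shL)=0$. If all degrees vanish, then $\shL$
is trivial.
\end{lemma}

\begin{proof}
Build up the tree $E$ from $E_0$, one component at a time. This filters
$\shL|_E$ by invertible sheaves of degree $\geq-1$ on projective lines, so
$H^1(E,\shL|_E)=0$. The same holds for all $\shL(-mE)$ with $m\geq0$, and the
Theorem on Formal Functions gives the first assertion. If all degrees vanish,
then $\shL|_E$ is trivial. A generator lifts to $Y$ because
$H^1(Y,\shL(-E))=0$, and the lift vanishes at no closed point.
\end{proof}

For each $1\leq j\leq n$ we choose a string of curves
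$$
B_0=E_0,\quad B_1=E_j,\quad\ldots,\quad B_l,\quad B_{l+1}=C_j.
$$
For $j\in J$ put $l=0$, so that $C_j=E_j$. For $j\notin J$ let $B_1,\ldots,B_l$
be the longest string of non-nodes in the branch that starts at $E_j$; it may be
empty. If it exhausts the branch, let $C_j$ be a curvette meeting $B_l$.
Otherwise let $C_j$ be the next component, which is a node and is not wild. Let
$\Gamma$ be the reduced union of $E_0$ and the curves $B_1,\ldots,B_l$ of all
strings.

Define multiplicities along each string by
$$
\mu_0=0,\qquad\mu_1=1,\qquad \mu_{i+1}=(-B_i^2)\mu_i-\mu_{i-1}.
$$
They increase strictly, and consecutive ones are coprime. Consider the divisor
$\sum_{i=1}^{l+1}\mu_iB_i$, and add all remaining components of the branch with
multiplicity $\mu_{l+1}$. The result has degree $1$ on $E_0$, degree $0$ on
$B_1,\ldots,B_l$, and degree $\leq0$ on the rest of the branch. Adding curvettes
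disjoint from $\Gamma$, we obtain an effective divisor $\Phi_j$ with
$$
\Phi_j\cdot E_0=1\qquad\text{and}\qquad\Phi_j\cdot E_i=0\quad\text{for $i\neq0$}.
$$
The divisors $\Phi_1,\ldots,\Phi_n$ are pairwise disjoint. They are linearly
equivalent by Lemma \ref{vanishing}.

\begin{lemma}
\label{coordinate}
There are $x\in K$, Teichm\"uller representatives $a_1,\ldots,a_{n-1}\in R$, and
elements $p_1,\ldots,p_{n-1}\in\maxid_R$ such that for all $j<n$:
\begin{enumerate}
\item $\divi(x-a_j)=\Phi_j-\Phi_n$.
\item The elements $p_j-p$ and $p_i$ for $i\neq j$ lie in $H^0(Y,\O_Y(-E-\Phi_j))$.
\end{enumerate}
In equal characteristic one may take $p_j=0$.
\end{lemma}

\begin{proof}
Choose $x_j\in K$ with divisor $\Phi_j-\Phi_n$. The sections $1,x_1$ generate
$\O_Y(\Phi_n)$, and the kernel of $\O_Y^{\oplus2}\to\O_Y(\Phi_n)$ is
$\O_Y(-\Phi_n)$, whose first cohomology vanishes. So $x_j\in Rx_1+R$. The
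coefficient of $x_1$ is a unit, because $x_j$ is nonconstant on $E_0$. After
scaling we have $x_j=x_1-a_j'$ with $a_j'\in R$. Let $a_j$ be the Teichm\"uller
representative congruent to $a_j'$.

The sheaf $\O_Y(\Phi_n-E-\sum_{j<n}\Phi_j)$ has degree $b-2n+2\geq-1$ on $E_0$, so
its first cohomology vanishes. Hence there is a global section $z$ of
$\O_Y(\Phi_n-E)$ that agrees with $a_j'-a_j$ on $\Phi_j$ for every $j<n$. This
means $z-(a_j'-a_j)\in x_j\maxid_R$. Then $x=x_1-z$ satisfies
$x-a_j\in x_j(1+\maxid_R)$, which gives (i).

In equal characteristic (ii) is trivial. In mixed characteristic the sheaf
$\O_Y(-E-\sum_{j<n}\Phi_j)$ has degree $b-2n+1\geq-1$ on $E_0$. So $\maxid_R$
surjects onto $\bigoplus_{j<n}H^0(\O_Y(-E)|_{\Phi_j})$, and (ii) follows.
\end{proof}

We fix these data, with $p_j=0$ in equal characteristic. Let $a_{j,r}$ be the
Teichm\"uller representative whose $p^r$-th power is $a_j$. The binomial formula
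gives polynomials $\varphi_{j,r}\in R[T]$ of degree $<p$ with
$$
(T-a_{j,r})^p=T^p-a_{j,r-1}+p\,\varphi_{j,r}(T).
$$
Put $T_0=x$, and choose $T_1,T_2,\ldots$ in an algebraic closure of $L$ so that
\begin{equation}
\label{tower}
T_r^p+\sum_{j<n}p_j\,\varphi_{j,r}(T_r)=T_{r-1}.
\end{equation}
Set $K_m=K(T_m)$. The restriction $\bar x$ of $x$ is a coordinate on $E_0$, and
over $E_0$ the equation reduces to $T_r^p=T_{r-1}$. So $K_m/K$ has degree $p^m$,
and the valuation of $E_0$ extends uniquely, with ramification index one and
residue field $k(\bar x^{1/p^m})$. Let $R_m$ be the normalization of $R$ in $K_m$.
The correction term in (\ref{tower}) ensures that no new nodes appear over
$\Gamma$:

\begin{lemma}
\label{no new nodes}
The ring $R_m$ has a good resolution $Y'$ with a morphism $\pi:Y'\to Y$ such that
each component of $\pi^{-1}(\Gamma)$, except the one dominating $E_0$, is a
projective line of valency at most two.
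\end{lemma}

We prove this in the next section.

\begin{proof}[Proof of Proposition \ref{key}]
Extend the valuation of $E_0$ to $LK_\infty$, where $K_\infty=\bigcup K_m$. The
field $K_\infty$ is discretely valued with perfect residue field, so the order of
the inertia group of $LK_\infty/K_\infty$ equals the ramification index. For large
$m$, the extension $LK_m/K_m$ has the same inertia group and the same
ramification index. Hence its residue field extension is separable. Fix such an
$m$, take $\pi:Y'\to Y$ as in Lemma \ref{no new nodes}, and let $E_0'$ be the
component over $E_0$. The extension $LK_m/K_m$ is a covering of $R_m$. Let
$\Delta'$ be its divisor on $Y'$.

The component $E_0'$ is wild. Indeed, in equal characteristic $K_m/K$ is purely
inseparable, so the inertia group is unchanged. In mixed characteristic the new
ramification index is a multiple of $e_0$, because $K_m/K$ has ramification index
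one. Lemma \ref{basic} thus gives $\Delta_0'\geq1/|P|$. Moreover, Proposition
\ref{hurwitz} gives
\begin{equation}
\label{convex}
\Delta'\cdot C\geq0\quad\text{for all components $C\subset\pi^{-1}(\Gamma)$}.
\end{equation}
For $C=E_0'$ this holds because the inseparable degree is one, and for the other
components because they have $\chi\leq0$.

Put $\lambda=(\sum_{j\in J}\Delta_j)/(b-n+|J|)$, with $\lambda=0$ if $J$ is empty.
The $\QQ$-divisor
$$
D=\lambda\Gamma+\sum_{j\in J}\Delta_jE_j
$$
has degree $\leq0$ on each component of $\Gamma$. On $E_0$ this follows from
$\Gamma\cdot E_0\leq-b+n-|J|$, and on the others from $B_i^2\leq-2$. By
(\ref{convex}) and the projection formula, $\Theta=\pi^*D-\Delta'$ has degree
$\leq0$ on each component of $\pi^{-1}(\Gamma)$. Any other exceptional curve that
meets $\pi^{-1}(\Gamma)$ dominates an exceptional $C_j$. The divisors $D$ and
$\Delta$ have the same coefficient at $C_j$, so $\Theta$ has a nonnegative
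coefficient at such a curve, by Lemma \ref{basic} (iii). Now Lemma
\ref{negativity} gives $\lambda\geq\Delta_0'\geq1/|P|$, as desired.
\end{proof}

%===========================================================
\section{Local structure of the tower}
\label{local}

It remains to prove Lemma \ref{no new nodes}. Put $q=p^m$. Let $\O$ be the local
ring of $Y$ at a closed point of $\Gamma$, and $I\subset\O$ the ideal of $E$. We
compute the normalization of $\O$ in $K_m$. If the point lies on $\Phi_j$, put
$Z_r=T_r-a_{j,r}$ for $j<n$, and $Z_r=1/T_r$ for $j=n$. Then $Z_0$ is a local
equation for $\Phi_j$. Write $Z=Z_m$.

\begin{lemma}
\label{root}
At points of $\Phi_j$, the ring $\O[Z]$ is finite over $\O$, and
$Z^q=\epsilon Z_0$ for some unit $\epsilon\in1+I\O[Z]$.
\end{lemma}

\begin{proof}
We show inductively that $\O[Z_r]$ is finite over $\O$ and contains $Z_{r-1}$, and
that $Z_r^p\in Z_{r-1}(1+I\O[Z_r])$. For $j<n$ the first two assertions are clear
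from (\ref{tower}). Lemma \ref{coordinate} gives
$$
Z_r^p-Z_{r-1}=p\,\varphi_{j,r}(T_r)-\sum_{i<n}p_i\,\varphi_{i,r}(T_r)\in Z_0I\O[Z_r],
$$
and $Z_{r-1}$ divides $Z_0$ by induction. For $j=n$, equation (\ref{tower}) takes
the form
$$
Z_r^p=Z_{r-1}(1+c_1Z_r+\ldots+c_pZ_r^p),\qquad c_i\in\maxid_R.
$$
Since $1-c_pZ_{r-1}$ is a unit, $Z_r$ is integral over $\O$. The second factor is
then a unit in $\O[Z_r]$, and the assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{no new nodes}]
There are three kinds of closed points on $\Gamma$.

\medskip
{\bf Case 1.} The point lies on $E_0$ but on no $\Phi_j$. Then $\O[T_m]$ is finite
over $\O$. Modulo the principal ideal $I$ it becomes $(\O/I)[T]/(T^q-\bar x)$,
which is a discrete valuation ring. So $\O[T_m]$ is regular, and so is the
preimage of $E_0$.

\medskip
{\bf Case 2.} The point lies on a curve $B_i$ of a string, with $1\leq i\leq l$,
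but not on $B_{i\pm1}$. Write $I=(t)$ and $Z_0=ut^\mu$, with $\mu=\mu_i$ and $u$ a
unit. Let $\bar u$ be the restriction of $u$ to $B_i$.

If $p\mid\mu$, then $d\bar u$ does not vanish at our point. Indeed, the rational
form $d\bar u/\bar u$ on $B_i$ is then independent of the choice of $t$. It is
regular away from $B_{i\pm1}$. At these two curves it has simple poles, because
the residues $\mu_{i\pm1}$ are prime to $p$. Since $B_i\simeq\PP^1$, it has no
zeros.

Write $q=gq'$ and $\mu=g\mu'$ with $g=\gcd(q,\mu)$, and choose integers with
$a\mu'+cq'=1$. The elements $\theta=Z^{q'}/t^{\mu'}$ and $\tau=Z^at^c$ satisfy
$$
\theta^g=\epsilon u,\qquad\tau^{q'}=\theta^at,\qquad\tau^{\mu'}=\theta^{-c}Z.
$$
So $\O'=\O[Z,\theta,\tau]$ is finite over $\O$, and $\tau$ lies in its Jacobson
radical. The one-dimensional ring $\O'/(\tau)$ is a quotient of
$(\O/I)[\theta]/(\theta^g-\bar u)$, which is a discrete valuation ring by the
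preceding paragraph. Hence $\O'$ is a regular local ring. The reduced preimage of
$B_i$ is regular and purely inseparable over $B_i$, in particular rational.

\medskip
{\bf Case 3.} The point is $B_i\cap B_{i+1}$ with $0\leq i\leq l$. Let $t_1,t_2$
be equations for these curves. Since $\mu_i$ and $\mu_{i+1}$ are coprime, we can
multiply $t_1,t_2$ by units of $\O[Z]$ to achieve
$Z^q=t_1^{\mu_i}t_2^{\mu_{i+1}}$. The lattice
$\Lambda=\ZZ^2+\ZZ\cdot\frac1q(\mu_i,\mu_{i+1})$ is presented by its three
generators and the corresponding relation, so $t_1,t_2,Z$ define a homomorphism
$\Lambda\to K_m^\times$. Let $\O'$ be the $\O$-algebra generated by the image of
$\Lambda\cap\QQ_{\geq0}^2$. It contains $Z$ and is finite over $\O$. The images
of the nonzero elements of this monoid lie in its Jacobson radical, and the
quotient by them is $k$. Thus $\O'$ is a toric local ring, in particular normal.
Its boundary curves lie over $B_i$ and $B_{i+1}$.

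\medskip
In each case we have found the normalization of $\O$. Now resolve the
normalization of $Y$ in $K_m$, using toric resolutions in Case 3 and arbitrary
good resolutions away from $\Gamma$. This inserts a chain of projective lines at
each point of Case 3 and makes no other change over $\Gamma$.
\end{proof}

%===========================================================
\section{Diagonal quotients with one node}
\label{one}

We turn to the examples. Let $E_0$ be an exceptional curve on a normal partial
resolution, and $z$ a rational function of order one along $E_0$. Let $c$ and
$q>1$ be coprime integers. We say that a point of $E_0$ has \emph{type $(c,q)$} if
its complete local ring is toric with respect to
$$
\{z^iy^j\mid i\geq0,\ ci+qj\geq0\}
$$
for some $y$, with $E_0$ corresponding to the ray $(1,0)$. The cone is spanned by
$(1,0)$ and $(c,q)$. The minimal resolution of the point is a nonempty chain, and
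the ray next to $(1,0)$ is $(\lceil c/q\rceil,1)$.

Suppose the singular points on $E_0$ have types $(c_j,q)$, and that $z$ is a local
equation for $E_0$ at all its other points. Then $\divi(z)\cdot E_0=0$ on the
resolution gives
\begin{equation}
\label{formula}
b_0=\sum_j\lceil c_j/q\rceil.
\end{equation}
In equal characteristic, types can be read off from two invariants:

\begin{lemma}
\label{recognition}
Let $S\subset k[[t,w]]$ be a finite extension of complete normal local
$k$-algebras, of degree $aq$, and let $z,y\in\Frac(S)$.
\begin{enumerate}
\item Suppose $z=t^a\cdot\text{unit}$, and that $y\in k[[t,w]]$ has order $q$
modulo $t$. Then $S=k[[z,y]]$.
\item Suppose $z=t^aw^c\cdot\text{unit}$ and $y=w^q\cdot\text{unit}$, with $c$
prime to $q$. Then $S$ has type $(c,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the ideal $(z,y)$ has colength $aq$, so $k[[t,w]]$ has degree $aq$ over the
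normal subring $k[[z,y]]\subset S$. In (ii), the monomials $z^iy^j$ displayed
above lie in $S$. Their completed monoid ring $S_0$ is normal, and has degree $q$
over the power series ring in $y$ and $z^qy^{-c}=t^{aq}\cdot\text{unit}$. Over the
latter, $k[[t,w]]$ has degree $aq^2$. So it has degree $aq$ over $S_0$, and
$S_0=S$.
\end{proof}

Let $N\geq1$ be prime to $p$, let $q>N$ be a power of $p$, and put $m=N(q-1)$. On
$k[[u]]$, consider the automorphisms
$$
u\longmapsto u(1+\alpha u^N)^{-1/N}\quad(\alpha\in\FF_q),\qquad
u\longmapsto\zeta u\quad(\zeta^m=1).
$$
The first translates $u^{-N}$ by $\alpha$. Together they generate a group
$G=\FF_q\rtimes\mu_m$ of order $mq$. Let it act diagonally on $A=k[[u,v]]$. The
action is faithful on both factors, hence free outside the origin. Diagonal
quotients by translations were studied in \cite{IS12} and \cite{Lo18}. It is the
large tame factor that makes the node so negative here.

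\begin{theorem}
\label{equal}
The wild quotient singularity $A^G$ has exactly one node, with $n=N+2$ and
$b=2n-4$.
\end{theorem}

\begin{proof}
Let $X$ be the blowing-up of $\maxid_A$. The group acts trivially on the
exceptional curve $F$, which has coordinate $w=u/v$. So each complete local ring
of $X$ has degree $mq$ over that of $X/G$. Put $\xi=u^{-N}$ and $\eta=v^{-N}$, and
consider
$$
z=\frac{\xi-\eta}{\xi^q-\xi}=\frac{u^m(1-w^N)}{1-u^m},\qquad
x=w^q\Bigl(\frac{1-v^m}{1-u^m}\Bigr)^{1/N}.
$$
The functions $z$ and $x^N=(\eta^q-\eta)/(\xi^q-\xi)$ are invariant. So is $x$,
since its restriction to $F$ is invariant. Moreover,
$$
x^N-1-z=\frac{(\eta-\xi)^q}{\xi^q-\xi}=\frac{(w^N-1)^q}{1-u^m}.
$$
Now apply Lemma \ref{recognition} with $a=m$. At the $N$ points with $w^N=1$, take
$y=x^N-1-z$; the type is $(1,q)$. At $w=0$, take the parameters $v,w$ and $y=x$;
the type is $(m,q)$. At $w=\infty$, take the parameters $u,1/w$ and $y=1/x$; the
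type is $(-N,q)$. At any other point $w=w_0$, the quotient is regular with
parameters $z$ and $x-w_0^q$. So there are $N+2$ chains, and (\ref{formula}) gives
$b=N+N+0=2n-4$.
\end{proof}

%===========================================================
\section{Diagonal quotients with two nodes}
\label{two}

Next we twist the action on the second factor by Frobenius. Let $q>1$ be a power
of $p$. The group $G=\FF_{q^2}\rtimes\FF_{q^2}^\times$ acts on $A=k[[u,v]]$ by
$$
\xi\longmapsto\lambda\xi+\alpha,\qquad\eta\longmapsto\lambda^q\eta+\alpha^q,
$$
where now $\xi=1/u$ and $\eta=1/v$. Again the action is free outside the origin.
The Sylow-$p$-subgroup has order $q^2$.

\begin{theorem}
\label{two nodes}
The wild quotient singularity $A^G$ has the following dual graph, in which each
vertex is labeled by $b_i=-E_i^2$:
$$
\begin{array}{ccccccc}
&&q&&q&&\\
&&|&&|&&\\
\underbrace{2\text{ --- }\cdots\text{ --- }2}_{q-1}&\text{---}&q+1&\text{---}&q+1&
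\text{---}&\underbrace{2\text{ --- }\cdots\text{ --- }2}_{q-1}
\end{array}
$$
In particular, both nodes attain the bound of Theorem \ref{general}.
\end{theorem}

\begin{proof}
Let $X\to\Spec(A)$ be the toric modification whose exceptional curves $F_1,F_2$
have $(\ord u,\ord v)=(q,1)$ and $(1,q)$. Monomial ideals are $G$-stable, so $G$
acts on $X$. The monomials invariant under $H=\FF_{q^2}^\times$ form the lattice
generated by
$$
x=u^q/v\qquad\text{and}\qquad y=v^q/u.
$$
Thus $X/H$ is regular. It has coordinates $x,y$ on the chart containing
$F_1\cap F_2$, where $F_1$ is given by $x=0$. At the remaining point of $F_1$ it
has coordinates $t=xy^q$ and $w=1/y$. The group $G$ multiplies $x$ and $y$ by
elements of $1+\maxid_A$, so it fixes all closed points of $X$. Hence each
complete local ring of $X/H$ has degree $q^2$ over that of $X/G$.

The functions $f=\xi^q-\eta$ and $g=\eta^q-\xi$ are multiplied by $\lambda^q$ and
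$\lambda$, respectively. We obtain the invariants
$$
z=\frac{g}{f^q}=\frac{x^q(1-y)}{(1-x)^q},\qquad
z'=\frac{f}{g^q}=\frac{y^q(1-x)}{(1-y)^q}.
$$
Apply Lemma \ref{recognition} along $F_1$, with $a=q$. At points with
$y\neq1,\infty$ the quotient $X/G$ is regular, with parameters $z$ and $z'$ minus
a constant. In particular, the images of $F_1$ and $F_2$ cross transversally. At
$y=1$, the functions $z$ and $1/z'$ show that the type is $(1,q)$. At $y=\infty$
we have $x=tw^q$, hence
$$
z=t^qw^{q^2-1}\cdot\text{unit},\qquad z'+1=\frac{w^q(1-t)}{(w-1)^q},
$$
and the type is $(q^2-1,q)$. The first cone is resolved by the rays
$(1,1),\ldots,(1,q-1)$, which give $(-2)$-curves. The second is resolved by the
ray $(q,1)$, which gives a $(-q)$-curve. Formula (\ref{formula}) yields $b=1+q$.
The computation along $F_2$ is symmetric.
\end{proof}

%===========================================================
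\section{Examples in mixed characteristic}
\label{unequal}

Here we construct the ring of invariants first, and obtain the group afterwards
from purity. The construction uses a cover of the projective line with three
branch points and inseparable reduction. It is suggested by the structure of
three point covers with bad reduction \cite{We}.

Let $W=W(k)$ be the ring of Witt vectors, let $N\geq 1$ be prime to $p$, and let
$q>pN$ be a power of $p$. Put
$$
r=q/p,\qquad c=q-r-1,\qquad c'=r-1,\qquad m=N(q-1).
$$
Since $p\mid r$, the numbers $c,c',m$ are positive and prime to $p$. Write $U=u^N$
and $V=v^N$, and consider the regular local ring
$$
A=W[[u,v]]/\bigl(p-U^cV^{c'}(U+V)\bigr).
$$

\begin{theorem}
\label{mixed}
There is a wild quotient singularity $R=A^G$ with exactly one node, for which
$n=N+2$ and $b=2n-3$.
\end{theorem}

\begin{proof}
{\bf Step 1.} We start from a polynomial identity. The integers
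$$
\gamma_i=\frac{i-r}{r}\binom qi=p\binom{q-1}{i-1}-\binom qi
$$
satisfy $\gamma_0=-1$, $\gamma_r=0$ and $\gamma_q=p-1$. They are divisible by $p$
for $0<i<q$, and $\gamma_{r\pm1}$ are not divisible by $p^2$. Put
$f=\sum_{i>r}\gamma_iU^iV^{q-i}$ and $g=\sum_{i<r}\gamma_iU^iV^{q-i}$. Then
$$
f+g=(U+V)^{q-1}(pU-U-V).
$$
Modulo $p$ we have $f=-U^q$ and $g=-V^q$ as polynomials, so $f/g$ is a rational
function of degree $q$ in $T=U/V$. In characteristic zero, its ramification
indices at $T=0,\infty,-1$ are $r+1$, $q-r+1$ and $q-1$. By the Hurwitz Formula it
is unramified elsewhere.

Substituting $p=U^cV^{c'}(U+V)$, we obtain in $A$ the equations $f=U^q\epsilon_0$,
$g=V^q\epsilon_\infty$ and $f+g=(U+V)^q\epsilon_1$, with the units
\begin{align*}
\epsilon_0&=p-1+(U+V)\sum_{r<i<q}\frac{\gamma_i}{p}\,U^{i-r-1}V^{q-i+r-1},\\
\epsilon_\infty&=-1+(U+V)\sum_{0<i<r}\frac{\gamma_i}{p}\,U^{q+i-r-1}V^{r-1-i},\\
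\epsilon_1&=U^{q-r}V^{r-1}-1.
\end{align*}
Put $w=u/v$ and $x=w^q(\epsilon_0/\epsilon_\infty)^{1/N}$, taking the root in
$1+\maxid_A$. Then
\begin{equation}
\label{identities}
x^N=f/g\qquad\text{and}\qquad x^N+1=(w^N+1)^q\,\epsilon_1/\epsilon_\infty.
\end{equation}

\medskip
{\bf Step 2.} We define $R$. Regard $x$ as the coordinate on $\PP^1_W$. Let $Y$ be
the normalized blowing-up of the ideals
$$
(p^q,x^{Nc}),\qquad(p^q,x^{-Nc'}),\qquad(p^q,x^N+1),
$$
which are supported at $N+2$ closed points. Let $E_0\subset Y$ be the strict
transform of the closed fiber. Since $W$ is henselian, there is a contraction
$Y\to Z$ of $E_0$ to a normal point $o$ (\cite{BLR}, Section 6.7, Proposition 4).
Let $R$ be the completion of $\O_{Z,o}$.

With respect to $z=p$, the singular points of $Y$ on $E_0$ have types $(Nc,q)$,
$(Nc',q)$, and $N$ times $(1,q)$. So $R$ has one node, of valency $N+2$. Since
$p\nmid N$ and $N/q<1/p$, formula (\ref{formula}) gives
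$$
b=\Bigl\lceil N-\frac Np-\frac Nq\Bigr\rceil+\Bigl\lceil\frac Np-\frac Nq\Bigr\rceil+N
=2N+1=2n-3.
$$

\medskip
{\bf Step 3.} Let $X$ be the blowing-up of $\maxid_A$, with exceptional curve $F$.
The function $x=w^q\cdot\text{unit}$ defines a morphism $X\to\PP^1_W$. By
(\ref{identities}) and
$$
p=v^mw^{Nc}(w^N+1)=u^mw^{-Nc'}(1+w^{-N}),
$$
the three ideals of Step 2 become invertible on $X$. We get a morphism $X\to Y$,
which induces the $q$-th power map $F\to E_0$. Composing with the contraction
gives a local homomorphism $\O_{Z,o}\to A$, hence $R\to A$.

\medskip
{\bf Step 4.} We examine the primes $\primid\subset A$ of height one. Those
containing $p$ are $(u)$, $(v)$, and the $(u-\zeta v)$ with $\zeta^N=-1$. The
following table lists the orders of two functions, and a function $s$ that is a
unit at $\primid$.
$$
\begin{array}{c|c|c|c}
\primid&\text{orders}&s&s\text{ up to a $q$-th power}\\ \hline
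(u)&\ord p=Nc,\ \ord x=q&x^{Nc}/p^q&(\epsilon_0/\epsilon_\infty)^{c}\\
(v)&\ord p=Nc',\ \ord x=-q&x^{-Nc'}/p^q&(\epsilon_\infty/\epsilon_0)^{c'}\\
(u-\zeta v)&\ord p=1,\ \ord(x^N+1)=q&(x^N+1)/p^q&\epsilon_1/\epsilon_\infty
\end{array}
$$
In each row the orders are coprime, so the function field of $Z$ contains a
uniformizer at $\primid$. The residue field of $\primid$ is $k((t))$, where
$t=v,u,v$, respectively. By the formulas of Step 1, the quotient of units in the
last column reduces to $1+\kappa t^m$ with $\kappa\in k^\times$. Hence the residue
of $s$ is not a $p$-th power in $k((t))$. In particular it is not constant, so
$\primid$ maps to the generic point of one of the exceptional curves of
$Y\to\PP^1_W$. These curves are not contracted in $Z$.

Now suppose $p\notin\primid$. Then $A/\primid$ is finite over $W$, and $\primid$ is
generated by the ideal of a closed point on the affine curve $U^cV^{c'}(U+V)=p$
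over $W[1/p]$. This curve is \'etale over the $T$-line minus $\{0,\infty,-1\}$,
because it is given by $w^N=T$ and $v^m=p/(T^c(T+1))$. By Step 1, the function
$x^N=f/g$ is \'etale on it. So the function field of $Z$ again contains a
uniformizer at $\primid$.

\medskip
{\bf Step 5.} By Step 4, no prime of height one maps to $o$. Thus $R\to A$ is
finite, and it is injective for dimension reasons. All ramification indices in
codimension one equal $1$. The residue field extensions are separable: they either
have characteristic zero, or are of the form $\kappa\subset k((t))$ with
$\kappa\not\subset k((t))^p$. Hence $A$ is \'etale over the punctured spectrum of
$R$.

The punctured spectrum of $A$ is simply connected, by the Zariski--Nagata Purity
Theorem. It is therefore the universal covering, and in particular Galois. So
$R=A^G$ for a finite group $G$ acting freely in codimension one. Finally, $p$
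divides $|G|$ because $F\to E_0$ is inseparable.
\end{proof}

Combining this with Theorem \ref{star}, we obtain:

\begin{corollary}
\label{differ}
For every prime $p$ there are infinitely many intersection matrices that occur for
wild quotient singularities of mixed characteristic $(0,p)$, but for no wild
quotient singularity of equal characteristic.
\end{corollary}

Lorenzini \cite{LoQ} posed his question for $G=\ZZ/p\ZZ$. The corollary allows
arbitrary groups on both sides, and makes no assertion about dual graphs without
their self-intersection numbers.

\end{document}
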